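# Ising spin glasses on scale-free networks in an external bias: Existence and absence of the de Almeida–Thouless line

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Ising spin glasses on the static model of scale-free networks, with degree exponent $\lambda>2$ and mean degree $K$, in a Gaussian random field. Earlier work on this problem relied on simulations and on a truncated replica calculation. We prove that a field can restore replica symmetry if and only if $\lambda>5/2$. For $\lambda\le5/2$, replica symmetry is broken at every temperature and in every field. This settles a conjecture of Zhu, Andresen, Moore, and Katzgraber and extends it to the borderline case. For $\lambda>5/2$, the critical field is positive at all temperatures below the zero-field transition and is bounded uniformly in temperature. Matching upper and lower bounds show that it is of order $T^{-(2\lambda-5)/(3-\lambda)}$ at high temperature when $5/2<\lambda<3$. We also find two new laws: the critical field is $\exp[-T^2/K+O(\ln T)]$ at $\lambda=3$, and it diverges with an essential singularity as $\lambda\downarrow5/2$.

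## I. Introduction

Many natural and technological networks have a degree distribution with a power-law tail, $\wp_k\propto k^{-\lambda}$. Their hubs make ordered phases unusually stable. For Boolean variables with competing interactions, replica calculations and simulations place the zero-field spin-glass transition at a finite temperature $T_c$ when $\lambda>3$, and at $T_c=\infty$ otherwise [1,2].

Zhu *et al.* [3] asked whether this phase survives a field, that is, whether there is a de Almeida–Thouless (AT) line [4]. Their simulations found one at $\lambda=3.75$ and $4.5$. For the static model [1,5] they computed its asymptotic shape from replica equations that neglect all overlaps of more than two replicas. They also conjectured that for $\lambda<5/2$ replica symmetry is broken at all temperatures and fields.

Existing rigorous results do not decide these questions. The AT line is known to be exact for the Sherrington–Kirkpatrick model [6–8], and replica symmetry breaking in a field has recently been proved for one-dimensional long-range models [9]. For diluted models with Poisson degrees there are results at high temperature or low connectivity [10,11], variational bounds [12,13], and now the Mézard–Parisi formula [14]. None of these locates a phase boundary on a network with power-law degrees.

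In this work we prove the conjecture, its converse, and two-sided bounds on the critical field. The mechanism is as follows. A hub of degree $k$ feels a frozen field of order $\sqrt k$, so it responds to a neighbor with probability of order $k^{-1/2}$. The spread of correlations is therefore governed by $\sum_k k^{3/2}\wp_k$ instead of the second moment. A threshold at $\lambda=5/2$ was found earlier for majority-rule dynamics by Zhou and Lipowsky [15].

Section II defines the model. Section III states the results and deduces them from three explicit criteria, and Sec. IV summarizes. The criteria are proved in the appendices.

## II. Model

Fix $\lambda>2$ and $K>0$, and let $\mu=1/(\lambda-1)$. Vertex $i\in\{1,\dots,N\}$ has weight $p_i=i^{-\mu}/\zeta_N$, where $\zeta_N=\sum_{j\le N}j^{-\mu}$. We draw a Poisson number of bonds with mean $KN/2$ and choose all endpoints independently from $p$. The expected degree of $i$ is $w_i=KNp_i$, and the number of bonds between $i\ne j$ is Poisson with mean $w_iw_j/(KN)$.

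This is the Poissonian version of the static model. Fixing the number of draws and discarding loops and repeated bonds, as in Refs. [1,3], changes $o(N)$ bonds on average and does not affect the limiting free energy.

Uniformly in $i$, we have $w_i=[1+o(1)]\,w_0(i/N)^{-\mu}$ with $w_0=K(1-\mu)$. The empirical law of the $w_i$ therefore converges, together with its mean, to that of a variable $W$ with
$$
\mathbb P(W>w)=(w_0/w)^{\lambda-1}\quad(w\ge w_0),\qquad \mathbb EW=K. \tag{1}
$$

The Hamiltonian is
$$
\mathcal H=-\sum_{e=(i,j)}J_es_is_j-\sum_ih_is_i,\qquad s_i=\pm1 .
$$
The couplings are independent copies of a symmetric variable $J$ with $\mathbb EJ^2=1$ and $\mathbb EJ^4<\infty$. This includes Gaussian and unbiased bimodal disorder. The fields are independent centered Gaussians of standard deviation $H$. We write $\mathbb E$ for disorder averages, $\langle\cdot\rangle$ for thermal averages, and
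$$
\beta=1/T,\qquad t=\tanh\beta J,\qquad \theta=\mathbb Et^2 .
$$
Note that $\theta\le\beta^2$ and that $\theta/\beta^2$ is bounded below for bounded $\beta$. For $|b|\le1$,
$$
|\ln(1+tb)|\le2\beta|J|,\qquad |tb|\le|\operatorname{artanh}(tb)|\le\beta|Jb| . \tag{2}
$$

Let $T_c=\sup\{T:\theta\,\mathbb EW^2>K\}$, with $T_c=0$ if the set is empty. This is the transition temperature predicted in Ref. [1], and it is infinite for $\lambda\le3$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $\lambda$, $K$, and the law of $J$.

## III. Equilibrium phase diagram in a field

### A. Observables and main result

We use the connected spin-glass susceptibility of Ref. [3],
$$
\chi_N=\frac1N\sum_{i,j}\mathbb E\,C_{ij}^2,\qquad C_{ij}=\langle s_is_j\rangle-\langle s_i\rangle\langle s_j\rangle .
$$
We also use the free energy in the normalization
$$
\phi_N=\frac1N\mathbb E\ln Z_N,\qquad Z_N=\sum_se^{\beta\sum_ih_is_i}\prod_{e=(i,j)}(1+t_es_is_j),
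$$
which omits the spin-independent factors $\cosh\beta J_e$.

Let $\pi$ be a probability law on $[0,1]$. A *message* is a pair $(t,m)$ with $m\sim\pi$ independent of $t$. Give a vertex of weight $w$ a Poisson number of independent messages with mean $w$, and define
$$
\mathcal S(w,\pi)=\mathbb E\ln\sum_{s=\pm1}e^{\beta hs}\prod_k(1+t_km_ks),\qquad
\mathcal B(\pi,\pi')=\mathbb E\ln(1+tmm'),
$$
where $m'\sim\pi'$ is independent of $(t,m)$. The replica-symmetric free energy, without any truncation, is
$$
\phi_{\rm RS}=\min_\pi\mathcal P(\pi),\qquad \mathcal P(\pi)=\mathbb E\,\mathcal S(W,\pi)-\tfrac K2\mathcal B(\pi,\pi). \tag{3}
$$
The minimum exists because, by Eq. (2), $\mathcal P$ is continuous on a compact set.

We say that *replica symmetry is broken* if $\limsup_N\phi_N<\phi_{\rm RS}$. We call the system *paramagnetic* if $\sup_N\chi_N<\infty$. Appendix D shows that the two properties exclude each other.

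**Proposition.** If the system is paramagnetic, then $\phi_N\to\phi_{\rm RS}$. If replica symmetry is broken, there is an $\epsilon>0$ such that $\chi_N\ge\epsilon N$ for a set of sizes $N$ of positive lower density.

Let $H_-(T)$ be the supremum of those $H_1$ for which replica symmetry is broken at all $0\le H<H_1$. Let $H_+(T)$ be the infimum of those $H_1\ge0$ for which the system is paramagnetic at all $H>H_1$. The boundary of the broken phase, which we call the AT line, lies between $H_-$ and $H_+$.

**Theorem.**

(a) If $\lambda\le5/2$, replica symmetry is broken for all $T>0$ and all $H\ge0$.

(b) If $\lambda>5/2$, there is an $H_0<\infty$ such that
$$
0<H_-(T)\le H_+(T)\le H_0\qquad\text{for all }0<T<T_c .
$$
For every $H>0$ the system is paramagnetic at sufficiently high temperature. For $T>T_c$ it is paramagnetic in every field.

(c) For all sufficiently large $T$,
$$
c\,T^{-\frac{2\lambda-5}{3-\lambda}}\le H_-\le H_+\le C\,T^{-\frac{2\lambda-5}{3-\lambda}}\qquad(5/2<\lambda<3),
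$$
$$
c\,Te^{-T^2/K}\le H_-\le H_+\le C\,T^2e^{-T^2/K}\qquad(\lambda=3).
$$

(d) Fix $T$ and $K$. For sufficiently small $\delta=\lambda-5/2>0$,
$$
(c/\delta)^{1/(2\delta)}\le H_-\le H_+\le(C/\delta)^{1/(2\delta)},
$$
where $c$ and $C$ depend on $T$ but not on $\delta$.

(e) If $\lambda>3$, $T_c>0$, and $\tau=1-T/T_c>0$ is small, then $H_+^2\le C\tau^{1/(\lambda-3)}$ and
$$
H_-^2\ge c\times\begin{cases}\tau^{(\lambda-2)/(\lambda-3)}&3<\lambda<4,\\ \tau^2/\ln^2\tau&\lambda=4,\\ \tau^{\lambda-2}&4<\lambda<5,\\ \tau^3&\lambda\ge5.\end{cases}
$$

### B. Criteria for the two phases

For a minimizer $\pi$ of Eq. (3), set $q=\int m^2d\pi$ and $Q=\theta q$. Define
$$
\Gamma(Q)=K^{-1}\mathbb E\big[W^2e^{-2WQ}\big],\qquad q_h=\mathbb E\tanh^2\beta h\le\beta^2H^2 .
$$
Appendix A shows that if $H>0$ or $T<T_c$, then every minimizer has $Q>0$ and
$$
\theta(1-q_h)^2\,\Gamma(Q)\le1. \tag{4}
$$
Because $\Gamma$ is decreasing, this is a lower bound on $Q$.

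**Criterion 1.** Let $z$ be a standard Gaussian and $\tilde\theta=\mathbb E[t^2e^{-4\beta|J|}]$. Replica symmetry is broken if
$$
\tilde\theta^2\,\mathbb E\Big[W^2\operatorname{sech}^4\big(\beta z\sqrt{H^2+W}\big)\Big]>K\beta^2. \tag{5}
$$

**Criterion 2.** For each $\beta_0$ there is a $c_0>0$ such that, for $\beta\le\beta_0$, replica symmetry is broken whenever a minimizer satisfies
$$
\beta^2H^2<c_0\,Q^{\min(\lambda-2,\,3)}. \tag{6}
$$

**Criterion 3.** Let $\kappa=H/\max(1,T)$ and $\rho=\theta\min(1,\kappa^2)$. The system is paramagnetic if
$$
\Lambda:=\frac\theta K\,\mathbb E\bigg[W^2\min\bigg\{1,\frac{C_0}{\sqrt{\kappa^2+\rho W}}\bigg\}\bigg]<1. \tag{7}
$$
For $\lambda\ge5/2$ the constant $C_0$ depends only on $K$ and the law of $J$.

Criteria 1 and 2 are proved in Appendix B, and Criterion 3 in Appendix C. The left sides of Eqs. (5) and (7) are nonincreasing in $H$.

### C. Results for $\lambda\le5/2$

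We have $\mathbb E\operatorname{sech}^4(vz)\ge c/(1+v)$ for $v\ge0$. The left side of Eq. (5) is therefore infinite whenever $\mathbb EW^{3/2}=\infty$. By Eq. (1) this happens exactly when $\lambda\le5/2$, which proves (a).

### D. Existence of the line for $\lambda>5/2$

For $T>T_c$ we have $\Lambda\le\theta\,\mathbb EW^2/K<1$.

For $T\ge1$ and fixed $H>0$ we have $\rho\ge c\beta^4\min(1,H^2)$. Hence $\Lambda$ is at most an $H$-dependent constant times $\mathbb E\min(\beta^2W^2,W^{3/2})$. This tends to zero as $T\to\infty$ by dominated convergence.

In particular, there is a $T_1\ge1$ such that $\Lambda<1$ for $T\ge T_1$ and $H\ge1$. For $T\le T_1\le H$,
$$
\Lambda\le C\,\mathbb E\big[W^2\{H^2/T_1^2+\theta(T_1)W\}^{-1/2}\big],
$$
which vanishes as $H\to\infty$. This gives $H_0$.

Finally, let $T<T_c$, so that $\theta\Gamma(0)>1$. By monotone convergence, $\theta\Gamma(Q_0)>1$ for some $Q_0>0$. Equation (4) then forces $Q>Q_0$ for all small $H$, and Criterion 2 gives $H_->0$. This proves (b).

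### E. Results for $5/2<\lambda\le3$

Let $5/2<\lambda<3$ and let $T$ be large. Restricting $W$ to $[w_0/Q,2w_0/Q]$ gives $\Gamma(Q)\ge cQ^{\lambda-3}$. For $\beta H\le1/2$, Eq. (4) thus yields $Q\ge c\beta^{2/(3-\lambda)}$. Criterion 2 applies when
$$
\beta^2H^2<c\beta^{2(\lambda-2)/(3-\lambda)} .
$$
In the other direction, for $H\le T$ we have $\rho\ge c\beta^4H^2$. Splitting the integral in Eq. (7) at $W=1/\rho$ gives $\Lambda\le C\beta^2\rho^{\lambda-3}$. Criterion 3 applies when
$$
\beta^4H^2>C\beta^{2/(3-\lambda)} .
$$
Both thresholds for $H$ are of order $\beta^{(2\lambda-5)/(3-\lambda)}$.

At $\lambda=3$ the density of $W$ is $K^2/(2w^3)$. Consequently,
$$
\Gamma(Q)\ge\tfrac K2\ln(1/Q)-C,\qquad \Lambda\le\theta\big[\tfrac K2\ln(1/\rho)+C\big].
$$
Also $1/\theta=T^2+O(1)$, because $\mathbb EJ^4<\infty$. For $H\le1$, Eq. (4) gives $Q\ge ce^{-2T^2/K}$, so Criterion 2 applies when $\beta^2H^2<ce^{-2T^2/K}$. Criterion 3 applies when $\beta^4H^2>Ce^{-2T^2/K}$. This proves (c).

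For (d), fix $T$ and take $\delta\le1/4$ and $H\ge\max(1,T,\sqrt K)$. The left side of Eq. (5) is at least $cM$, and $\Lambda\le CM$, where
$$
M=\mathbb E\frac{W^2}{\sqrt{H^2+W}}=(\lambda-1)w_0^{\lambda-1}\int_{w_0}^\infty\frac{w^{-1/2-\delta}}{\sqrt{H^2+w}}\,dw .
$$
The part $w<H^2$ of the integral is at most $4H^{-2\delta}$. The remainder lies between $H^{-2\delta}/(\sqrt2\,\delta)$ and $H^{-2\delta}/\delta$. Thus replica symmetry is broken for $H^{2\delta}<c/\delta$, and the system is paramagnetic for $H^{2\delta}>C/\delta$. Monotonicity in Eq. (5) covers the smaller fields.

### F. Results for $\lambda>3$

For small $\tau$ we have $c\tau\le\theta\Gamma(0)-1\le C\tau$. If $H^2\le c'\tau$ with $c'$ small enough, Eq. (4) implies
$$
c\tau\le\Gamma(0)-\Gamma(Q)\le C\,\mathbb E\big[W^2\min(1,WQ)\big]\le C\times\begin{cases}Q^{\lambda-3}&\lambda<4,\\ Q\ln(e/Q)&\lambda=4,\\ Q&\lambda>4.\end{cases}
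$$
Hence $Q$ is at least a constant times $\tau^{1/(\lambda-3)}$, $\tau/|\ln\tau|$, or $\tau$, respectively. Inserting this in Eq. (6) gives the lower bounds in (e), all of which lie in the range $H^2\le c'\tau$. Their exponents are the ones predicted in Ref. [3].

For the upper bound, the minimum in Eq. (7) is at most $1/2$ when $W\ge4C_0^2/\rho$. Therefore $\Lambda\le1+C\tau-c\rho^{\lambda-3}$. Since $\rho\ge cH^2$ for small $H$, this completes the proof of the theorem.

## IV. Summary and conclusions

On the static model, a field can destroy the spin-glass phase exactly when the degree distribution has a finite moment of order $3/2$. For $\lambda\le5/2$, no combination of thermal noise and external bias restores replica symmetry. For $5/2<\lambda<3$, we have determined the high-temperature critical field up to constant factors. For $\lambda>3$, including the range $3<\lambda<4$ probed numerically in Ref. [3], there is a transition in a field at every temperature below $T_c$.

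The threshold $5/2$ is the same for a uniform field. As noted in Appendices B and C, part (a) and the high-temperature statement in (b) hold in that case too.

Three questions remain open. We have not shown that $H_-=H_+$. Near a finite $T_c$, only our lower bound has the predicted exponents. Finally, our paramagnetic bound uses vertices of degree one, which the static model has but the networks simulated in Ref. [3] do not.

## Appendix A: Replica-symmetric minimizers

We use two standard tools. The first is the Mecke formula. For a Poisson family of mean size $w$, the expected sum of a function over $n$-element subfamilies equals $w^n/n!$ times its expectation with $n$ independent members added.

The second is the expansion of a function of independent uniform signs, $f(\varepsilon)=\sum_A\hat f(A)\prod_{k\in A}\varepsilon_k$. Write $\mathbb E'$ for the average over the signs, and let $D_kf=\frac12(f|_{\varepsilon_k=1}-f|_{\varepsilon_k=-1})$. Then
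$$
\sum_k\mathbb E'(D_kf)^2=\sum_A|A|\,\hat f(A)^2. \tag{A1}
$$

For a vertex of weight $w$, set
$$
u_k=\operatorname{artanh}(t_km_k),\qquad x_w=\beta h+\sum_ku_k .
$$
Let $\pi_w$ be the law of $|\tanh x_w|$, and let $\hat\pi=\mathbb E[W\pi_W]/K$. By Eq. (2),
$$
Q\le\mathbb Eu^2\le\beta^2q,\qquad \mathbb Eu^4\le\beta^4q\,\mathbb EJ^4. \tag{A2}
$$
The characteristic function of $x_w$ is positive and satisfies
$$
g_w(\omega)=e^{-\omega^2\beta^2H^2/2-w\mathbb E(1-\cos\omega u)}\ge e^{-\omega^2\beta^2(H^2+wq)/2}. \tag{A3}
$$

*Minimizers are fixed points.* Adding a message changes the logarithm in $\mathcal S$ by $\ln(1+tm\tanh x_w)$. The derivative of $\mathcal P((1-r)\pi+r\hat\pi)$ at $r=0$ is therefore
$$
K\mathcal B(\hat\pi-\pi,\hat\pi-\pi)=-K\sum_{n\ge1}\frac{\mathbb Et^{2n}}{2n}\Big(\int m^{2n}\,d(\hat\pi-\pi)\Big)^2 .
$$
Differentiation is justified by Eq. (2) and $\mathbb EW<\infty$. At a minimizer the derivative is nonnegative. All even moments then agree, so $\hat\pi=\pi$.

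*Minimizers have $q>0$.* For $H>0$ this follows from $\hat\pi=\pi$. For $H=0$, let $\delta_m$ be the point mass at $m$. Given $d$ messages, the change of $\mathcal S$ from $\delta_0$ to $\delta_m$ is
$$
\mathbb E\ln\Big[\tfrac12\sum_s\prod_{k\le d}(1+t_kms)\Big]=-\tfrac12\tbinom d2\theta^2m^4+o(m^4).
$$
It is nonpositive for every $m$ by Jensen's inequality. Fatou's lemma gives
$$
\limsup_{m\to0}\,m^{-4}[\mathcal P(\delta_m)-\mathcal P(\delta_0)]\le\tfrac14\theta\,(K-\theta\,\mathbb EW^2).
$$
This is negative for $T<T_c$, so $\delta_0$ is not a minimizer.

*Proof of Eq. (4).* The addition formula for $\tanh$ gives
$$
\tfrac12\sum_\pm\operatorname{sech}^2(x\pm u)\ge\operatorname{sech}^2x\operatorname{sech}^2u,
$$
$$
\tfrac12|\tanh(x+u)-\tanh(x-u)|\ge|\tanh u|\operatorname{sech}^2x .
$$
Iterating the first inequality yields $\mathbb E\operatorname{sech}^2x_w\ge(1-q_h)e^{-wQ}$.

Now expand $\tanh x_w$ in the signs of the $u_k$ and keep only the terms with $|A|=1$. The Mecke formula, Jensen's inequality, and the second inequality give
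$$
\mathbb E\tanh^2x_w\ge wQ\,(\mathbb E\operatorname{sech}^2x_w)^2\ge wQ(1-q_h)^2e^{-2wQ}.
$$
The fixed-point equation implies $Kq=\mathbb E[W\tanh^2x_W]$. Inserting the last bound and dividing by $Kq$ proves Eq. (4).

## Appendix B: Breaking of replica symmetry

We start from a minimizer $\pi$ and let the signs of a fraction of the messages vary from state to state. This tests a one-step bound against the replica-symmetric value, as in Toninelli's argument [6], but with a Parisi parameter close to zero.

### 1. A variational bound

Mark each message independently with probability $\eta\in(0,1]$. Give every marked message a uniform sign $\varepsilon$, and set $\varepsilon=1$ for the others. The average $\mathbb E'$ acts on these signs only. For $0<y<1$ we claim that
$$
\limsup_N\phi_N\le\mathcal P_y:=\frac1y\mathbb E\ln\mathbb E'\Big[\sum_se^{\beta hs}\prod_k(1+\varepsilon_kt_km_ks)\Big]^y-\frac K2b_y. \tag{B1}
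$$
Here the vertex has weight $W$, and $b_y=y^{-1}\mathbb E\ln\mathbb E'(1+\varepsilon\varepsilon'tmm')^y$. This is the bound of Refs. [12,13] with vertex weights, and we include its proof.

Let $(v_\alpha)$ be Poisson–Dirichlet weights with parameter $y$. For independent copies $X_\alpha$ of a variable $X$ bounded away from zero and infinity, they satisfy [13]
$$
\mathbb E\ln\sum_\alpha v_\alpha X_\alpha=y^{-1}\ln\mathbb EX^y. \tag{B2}
$$
For $r\in[0,1]$, take a network with mean number of bonds $rKN/2$. Attach to vertex $i$ a Poisson number, with mean $(1-r)w_i$, of factors $1+\varepsilon^\alpha tms_i$. The marked signs are drawn independently for each $\alpha$, and all other disorder is shared. Let $Z_r^\alpha$ be the resulting partition function, and set
$$
\Phi(r)=N^{-1}\mathbb E\ln\sum_\alpha v_\alpha Z_r^\alpha .
$$
Then $\Phi(1)=\phi_N$. By Eq. (B2), $\Phi(0)$ is an average of single-vertex terms. These are Lipschitz in $w_i$, so $\Phi(0)$ converges to the first term of $\mathcal P_y$.

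Let brackets denote the Gibbs average over $(s,\alpha)$, and draw $i,j$ from $p$. Differentiating the Poisson means gives
$$
\Phi'(r)=\tfrac K2\mathbb E\ln\langle1+ts_is_j\rangle-K\,\mathbb E\ln\langle1+\varepsilon^\alpha tms_i\rangle .
$$
Applying Eq. (B2) to numerator and denominator also gives $b_y=\mathbb E\ln\langle1+\varepsilon^\alpha\varepsilon'^\alpha tmm'\rangle$. Expand the three logarithms. The series converge absolutely by Eq. (2), and odd powers of $t$ average to zero. Thus
$$
\Phi'(r)+\frac K2b_y=-\frac K2\sum_{n\ge1}\frac{\mathbb Et^{2n}}{2n}\,\mathbb E\Big\langle\Big(\sum_ip_is_i^1\cdots s_i^{2n}-\mathbb E_{m,\varepsilon}\big[m^{2n}\varepsilon^{\alpha_1}\cdots\varepsilon^{\alpha_{2n}}\big]\Big)^2\Big\rangle\le0,
$$
where $\mathbb E_{m,\varepsilon}$ averages over one new message, its mark, and its signs. Integration over $r$ proves Eq. (B1).

### 2. Expansion at $y=0$

Up to terms that do not depend on the signs, the logarithms of the vertex and bond factors in Eq. (B1) are
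$$
f(\varepsilon)=\ln\cosh\Big(\beta h+\sum_k\varepsilon_ku_k\Big)\quad\text{and}\quad\varepsilon\varepsilon'\operatorname{artanh}(tmm').
$$
Expand $f$ in the marked signs and define
$$
\Omega_n=\mathbb E\sum_{|A|=n}\hat f(A)^2,\qquad a=\mathbb E\operatorname{artanh}^2(tmm')\le\beta^2q^2 .
$$
The product $\varepsilon\varepsilon'$ is a uniform sign with probability $2\eta-\eta^2$, and is constant otherwise. The cumulant expansion therefore gives
$$
\mathcal P_y=\phi_{\rm RS}+\frac y2\Big[\sum_{n\ge1}\Omega_n-\frac K2(2\eta-\eta^2)a\Big]+o(y). \tag{B3}
$$
The limit may be taken under $\mathbb E$ despite the heavy tail of $W$. Indeed, the bounded-differences inequality gives
$$
0\le y^{-2}\ln\mathbb E'e^{y(f-\mathbb E'f)}\le\tfrac12\sum_ku_k^2,
$$
and the right side has mean at most $K\beta^2/2$. The bond term is dominated in the same way.

Next, $D_kf=\operatorname{artanh}(t_km_k\tanh x)$, where $x$ is the field without message $k$. Equation (A1), the Mecke formula, and $\hat\pi=\pi$ give
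$$
\sum_{n\ge1}n\Omega_n=\eta\,\mathbb E\big[W\operatorname{artanh}^2(tm\tanh x_W)\big]=\eta Ka. \tag{B4}
$$
Combining Eqs. (B3) and (B4), we find that replica symmetry is broken if, for some $\eta$,
$$
\sum_{n\ge2}(n-1)\Omega_n>\tfrac12K\eta^2a. \tag{B5}
$$

### 3. Proof of Criterion 1

Since $\tilde\theta^2\le\theta\beta^2$, Eq. (5) implies $T<T_c$, and hence $q>0$.

Keep in $\Omega_2$ only the event that exactly two messages are marked. Given $W$, its probability is $\frac12\eta^2W^2e^{-\eta W}$. On this event the remaining field $x$ is distributed as $x_{(1-\eta)W}$, and
$$
|\hat f(\{1,2\})|=\frac14\int_{-|u_1|}^{|u_1|}\!\int_{-|u_2|}^{|u_2|}\operatorname{sech}^2(x+v+v')\,dv'\,dv\ge|u_1u_2|\,e^{-2|u_1|-2|u_2|}\operatorname{sech}^2x .
$$
By Eq. (2), $\mathbb E[u^2e^{-4|u|}]\ge q\tilde\theta$.

The Fourier transform of $\operatorname{sech}$ is positive, and so is that of $\operatorname{sech}^4$. By Eq. (A3), replacing $x$ with a centered Gaussian of variance $\beta^2(H^2+W)$ can only lower $\mathbb E\operatorname{sech}^4x$. Hence
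$$
\Omega_2\ge\tfrac12\eta^2q^2\tilde\theta^2\,\mathbb E\Big[W^2e^{-\eta W}\operatorname{sech}^4\big(\beta z\sqrt{H^2+W}\big)\Big].
$$
The right side of Eq. (B5) is at most $\frac12K\eta^2\beta^2q^2$, so the unknown $q$ cancels. By monotone convergence, Eq. (5) implies Eq. (B5) for small $\eta$.

For a uniform field $H$, first use $\operatorname{sech}(\beta H+X)\ge e^{-\beta H}\operatorname{sech}X$ and then apply Eq. (A3) to $X=\sum_ku_k$. The resulting expectation still diverges for $\lambda\le5/2$, so (a) holds in that case too.

### 4. Proof of Criterion 2

Take $\eta=1$. By Eq. (B4), condition (B5) becomes $\sum_{n\ge3}(n-2)\Omega_n>\Omega_1$. It suffices to show that $2\Omega_4>\Omega_1$. We choose $c_0\le1$, so that $\beta H\le1$. Constants in this subsection may depend on $\beta_0$.

The part of $f$ that is odd under $\varepsilon\to-\varepsilon$ equals $\operatorname{artanh}(\tanh\beta h\tanh X)$, where $X=\sum_k\varepsilon_ku_k$. Its modulus is at most $\beta|h\tanh X|$. Appendix A gives $\mathbb E[\tanh^2X\mid W]\le1-e^{-WQ}$. Therefore
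$$
\Omega_1\le\beta^2H^2KQ. \tag{B6}
$$

To bound $\Omega_4$ from below, use the representation
$$
\ln\cosh x=\int_0^\infty(1-\cos\omega x)\,\nu(d\omega),\qquad\nu(d\omega)=\frac{d\omega}{\omega\sinh(\pi\omega/2)} .
$$
Add four messages to a vertex of weight $w$. The coefficient $\hat f(\{1,2,3,4\})$, averaged over $h$ and the other messages, equals
$$
-\int g_w(\omega)\prod_{k=1}^4\sin(\omega u_k)\,\nu(d\omega).
$$
The Mecke formula and Jensen's inequality give
$$
\Omega_4\ge\mathbb E\,\frac{W^4}{24}\iint g_W(\omega)g_W(\omega')\big[\mathbb E\sin(\omega u)\sin(\omega'u)\big]^4\nu(d\omega)\nu(d\omega').
$$
The integrand is nonnegative, so we may restrict to $\omega,\omega'\le\omega_0$. For a sufficiently small $\omega_0=\omega_0(\beta_0)$, Eq. (A2) and $\theta\ge c\beta^2$ imply
$$
\mathbb E\sin(\omega u)\sin(\omega'u)\ge\omega\omega'\Big[\mathbb Eu^2-\frac{\omega^2+\omega'^2}{6}\,\mathbb Eu^4\Big]\ge\tfrac12\omega\omega'Q .
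$$
In the same range, Eq. (A3) gives $g_W\ge ce^{-CWQ}$. Thus
$$
\Omega_4\ge c\,\mathbb E\big[(WQ)^4e^{-CWQ}\big]\ge c\,Q^{\min(\lambda-1,\,4)}. \tag{B7}
$$
The last step follows by restricting $W$ to either $[w_0/Q,2w_0/Q]$ or $[w_0,2w_0]$. Comparing Eqs. (B6) and (B7) proves Criterion 2.

## Appendix C: The paramagnetic phase

### 1. A bound by self-avoiding paths

We condition on one spin and treat its bonds as fields, an idea used in Ref. [16]. The induction below is a version, for random signs, of the Gaussian Poincaré argument in Ref. [17] (compare Theorem 2 of Ref. [9]). Its conclusion has the form of Fisher's bound for ferromagnets [18]. The estimates needed for hubs follow in the next two subsections.

Consider a finite multigraph with fixed $|J_e|$ and independent uniform bond signs. Let the field at $v$, in units of $T$, be $b_v+\xi_v$. The $b_v$ are arbitrary constants, and the $\xi_v$ are independent of each other and of the signs. Define
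$$
I_{i\to j}=\tfrac12\big(\langle s_j\mid s_i=1\rangle-\langle s_j\mid s_i=-1\rangle\big).
$$
Then $C_{ij}=(1-\langle s_i\rangle^2)I_{i\to j}$, and $I_{i\to j}$ does not depend on the field at $i$. Set
$$
\psi_J(x)=\tfrac12\big[\tanh(x+\beta|J|)-\tanh(x-\beta|J|)\big],\qquad A(e,v)=\sup_b\mathbb E\,\psi_{J_e}(b+\xi_v)^2 .
$$
We claim that
$$
\mathbb EI_{i\to j}^2\le\sum_{\text{paths}}\ \prod_{k=1}^\ell A(e_k,v_k), \tag{C1}
$$
where the sum runs over self-avoiding paths $i=v_0,e_1,v_1,\dots,e_\ell,v_\ell=j$.

Both sides equal one for $i=j$. For $i\ne j$ we use induction on the number of vertices. Let $F(\varepsilon)=\langle s_j\mid s_i=1\rangle$, regarded as a function of the signs of the nonloop bonds at $i$. Then $I_{i\to j}=[F(\varepsilon)-F(-\varepsilon)]/2$ is the odd part of $F$. Equation (A1) gives $\mathbb EI_{i\to j}^2\le\sum_e\mathbb E(D_eF)^2$.

The function $F$ is a magnetization on the graph without $i$, with shifted fields. Let $e$ join $i$ to $v$. Conditioning on $s_v$ in the smaller system shows that
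$$
D_eF=\psi_{J_e}(Y+\xi_v)\,I'_{v\to j},
$$
where neither $Y$ nor the influence $I'_{v\to j}$ in that system depends on $\xi_v$. Averaging first over $\xi_v$ yields $\mathbb E(D_eF)^2\le A(e,v)\,\mathbb E(I'_{v\to j})^2$. Given the signs at $i$, the shifts are constants, so the induction hypothesis applies. This proves Eq. (C1).

### 2. The frozen field on a hub

Fix the network and two vertices $i\ne j$ in the same component. Sum over the spins of all leaves (vertices of degree one) of this component other than $i$ and $j$. A vertex $v$ with $n$ such leaves acquires the field
$$
\xi_v=\beta h_v+\sum_{l=1}^nU_l,\qquad U_l=\operatorname{artanh}(t_l\tanh\beta h_l).
$$
These fields satisfy the independence assumptions of Eq. (C1). We show that, uniformly in $T$ and $H$,
$$
\mathbb E_{J_e}A(e,v)\le a_n:=\theta\min\big\{1,\ C(1+\kappa^2+n\rho)^{-1/2}\big\}. \tag{C2}
$$

Let $L=\max(1,\beta)$ and $\mathcal Q=\sup_b\mathbb P(b\le\xi_v\le b+L)$. The function $\psi_J$ is even and unimodal, with maximum $|t|$ and integral $2\beta|J|$. In particular $A(e,v)\le t^2$. Covering each level set of $\psi_J^2$ by intervals of length $L$ also gives
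$$
A(e,v)\le\mathcal Q\,\big(t^2+2\beta|Jt|/L\big).
$$
The last factor has mean at most $3\min(1,\beta^2)\le C\theta$.

The Gaussian term alone gives $\mathcal Q\le C/\kappa$. For the leaves we use Esseen's inequality [19]. For a sum of $n$ independent copies of $U$, it bounds the probability of any interval of length $L$ by
$$
C\big[n\,\mathbb E\min\{1,(U-U')^2/L^2\}\big]^{-1/2},
$$
where $U'$ is an independent copy. Since $U$ is symmetric, the expectation is at least $\frac12\mathbb E\min(1,U^2/L^2)$.

For $\beta\le1$ we have $|U|\ge|t\tanh\beta h|$. For $\beta\ge1$ we have
$$
\frac{|U|}\beta=\frac12\int_{||J|-|h||}^{|J|+|h|}\tanh(\beta v)\,dv\ge|\tanh J\tanh h|,
$$
because the integral increases with $\beta$. In both cases $\mathbb E\min(1,U^2/L^2)\ge c\rho$. Hence $\mathcal Q\le\min\{1,C/\kappa,C/\sqrt{n\rho}\}$, which proves Eq. (C2).

### 3. Averaging over the network

Call a vertex $l>N/2$ *light*. For large $N$ its weight lies in $[w_0/2,3w_0]$, and it is isolated with probability at least $e^{-3w_0}$. The isolation events of two light vertices have covariance $O(1/N)$. Let $\mathcal E$ be the event that at least $\gamma N$ light vertices are isolated, where $\gamma=e^{-3w_0}/4$. Chebyshev's inequality gives $\mathbb P(\mathcal E^c)=O(1/N)$, so $\mathcal E^c$ contributes $O(1)$ to $\chi_N$.

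On $\mathcal E$ we use Eqs. (C1) and (C2). By the Mecke formula, a sequence of distinct vertices $v_0,\dots,v_\ell$ contributes at most
$$
\prod_{k=1}^\ell\frac{w_{v_{k-1}}w_{v_k}}{KN}\;\mathbb E\Big[\mathbf 1_{\mathcal E}\prod_{k=1}^\ell a_{n(v_k)}\Big].
$$
Here the bonds of the path are added to an independent network, and $n(v)$ counts the leaves of $v$ that are off the path.

Condition on all bonds with both ends off the path. Let $\mathcal I$ be the set of light vertices off the path that touch none of these bonds. The event $\mathcal E$ implies $|\mathcal I|\ge\gamma N$, so we may replace it by this condition.

Each $l\in\mathcal I$ independently becomes a leaf of $v_k$ with probability at least $w_lp_{v_k}e^{-w_l}$. The resulting counts $n_k\le n(v_k)$ are occupation numbers of independently placed balls, with $\mathbb En_k\ge cw_{v_k}$. Such numbers are negatively associated [20]: the mean of a product of nonnegative nonincreasing functions of different $n_k$ is at most the product of the means.

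Moreover, $\mathbb P(n_k<\frac12\mathbb En_k)\le4/\mathbb En_k$. Since $\rho\le1$, this gives $\mathbb E(1+\rho n_k)^{-1/2}\le C(1+\rho w_{v_k})^{-1/2}$. Therefore
$$
\mathbb E\Big[\mathbf 1_{\mathcal E}\prod_ka_{n(v_k)}\Big]\le\prod_k\bar a(w_{v_k}),\qquad\bar a(w)=\theta\min\bigg\{1,\frac{C_0}{\sqrt{\kappa^2+\rho w}}\bigg\}.
$$
This holds for paths of every length. The constant $C_0$ is uniform for $\lambda\ge5/2$, because then $K/3\le w_0\le K$.

Let $\Lambda_N=(KN)^{-1}\sum_vw_v^2\,\bar a(w_v)$. Summing over all vertex sequences gives
$$
\chi_N\le O(1)+K\theta\sum_{\ell\ge1}\Lambda_N^{\ell-1}.
$$
The function $w^2\bar a(w)$ is increasing and $\bar a$ is nonincreasing. Comparing the sum with an integral, using $w_i=[1+o(1)]w_0(i/N)^{-\mu}$, gives $\limsup_N\Lambda_N\le\Lambda$. This proves Criterion 3.

For a uniform field the same proof applies, with $\kappa^2$ omitted under the square root in Eq. (7). The high-temperature argument of Sec. III D does not use that term.

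## Appendix D: Susceptibility and free energy

We follow the cavity scheme of Ref. [21]; see Ref. [22] for related statements on random factor graphs. Let $A_N=\mathbb E\ln Z_{N+1}-\mathbb E\ln Z_N$. We show that along any sequence of sizes with $\chi_N/N\to0$,
$$
A_N=\mathbb E\,\mathcal P(\pi^N)+o(1)\ge\phi_{\rm RS}-o(1), \tag{D1}
$$
where $\pi^N=\sum_ip_i\delta_{|\langle s_i\rangle|}$.

*Factorization.* Put $\Delta=\sum_{i,j}p_ip_jC_{ij}^2$. Outside a set of arbitrarily small $p$-measure, $Np_i$ is bounded uniformly in $N$. Hence $\mathbb E\Delta\to0$.

For any observable with $|O|\le1$, let $d_j$ be its thermal covariance with $s_j$. Two applications of the Cauchy–Schwarz inequality give
$$
\sum_jp_jd_j^2\le\Big(\sum_{i,j}p_ip_jd_id_jC_{ij}\Big)^{1/2}\le\Big(\sum_jp_jd_j^2\Big)^{1/2}\Delta^{1/4}.
$$
Thus $\sum_jp_jd_j^2\le\sqrt\Delta$. Let $j_1,\dots,j_n$ be drawn independently from $p$. Applying the bound successively to $O$, $Os_{j_1}$, and so on, we obtain
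$$
\langle Os_{j_1}\cdots s_{j_n}\rangle-\langle O\rangle\prod_k\langle s_{j_k}\rangle\to0\quad\text{in probability}. \tag{D2}
$$

Suppose we delete a set of bonds for which $\sum|J_e|$ is bounded in probability. This multiplies the Gibbs weight by a factor that is bounded above and below in probability. Taking $O$ proportional to this factor in Eq. (D2) shows two things. Randomly chosen spins remain asymptotically independent in the reduced system, and its empirical law of magnetizations is asymptotically $\pi^N$. Equation (2) supplies the uniform integrability needed below.

*The increment.* Passing from $N$ to $N+1$ multiplies all bond rates among the first $N$ vertices by
$$
\frac{N+1}N\frac{\zeta_N^2}{\zeta_{N+1}^2}=1+\frac{2\mu-1+o(1)}N .
$$
Delete each bond of the $N$-vertex network with probability $2/N$. From this reduced network we recover size $N$ by adding a Poisson number of independent bonds with mean $K$. We obtain size $N+1$ by adding bonds with mean number $(\mu+\frac12)K+o(1)$, together with a vertex of weight $w_0+o(1)$. Thus $A_N$ is bounded for all $N$, and along our sequence factorization gives
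$$
A_N=\mathbb E\big[\mathcal S(w_0,\pi^N)+(\mu-\tfrac12)K\,\mathcal B(\pi^N,\pi^N)\big]+o(1). \tag{D3}
$$

*Identification with $\mathcal P$.* We have $\partial_w\mathcal S(w,\pi)=\mathcal B(\pi,\pi_w)$. By Eq. (1), $\mathbb P(W>w)$ equals $\mu w$ times the density of $W$. Integration by parts gives, for every $\pi$,
$$
\mathbb E\,\mathcal S(W,\pi)=\mathcal S(w_0,\pi)+\mu K\,\mathcal B(\pi,\hat\pi). \tag{D4}
$$

Now draw $i$ from $p$, independently of the disorder, and delete its bonds. The weight $w_i$ converges in law to the size-biased version of $W$, so the number of deleted bonds is bounded in probability. Up to events of vanishing probability, given $i$ and the remaining system, these bonds form a Poisson family of mean size $w_i$ with independent endpoints drawn from $p$.

By factorization, $|\langle s_i\rangle|$ then has asymptotic conditional law $(\pi^N)_{w_i}$. Averaging $\mathcal B(\pi^N,\delta_{|\langle s_i\rangle|})$ over $i$ and the disorder yields
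$$
\mathbb E\,\mathcal B(\pi^N,\pi^N)=\mathbb E\,\mathcal B(\pi^N,\hat\pi^N)+o(1).
$$
Together with Eqs. (D3) and (D4), this proves Eq. (D1).

*Proof of the proposition.* Up to $o(1)$, $\phi_N$ is the average of $A_1,\dots,A_{N-1}$. If $\chi_N$ is bounded, Eq. (D1) gives $\liminf\phi_N\ge\phi_{\rm RS}$. Equation (B1) with $y\to0$ gives $\limsup\phi_N\le\phi_{\rm RS}$.

If instead $\limsup\phi_N=\phi_{\rm RS}-2\epsilon'$ with $\epsilon'>0$, boundedness of $A_N$ implies that $A_N\le\phi_{\rm RS}-\epsilon'$ on a set of positive lower density. By Eq. (D1), $\chi_N/N$ is bounded away from zero on that set.
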